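\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\title{Square roots and generalized involution models of finite complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, free of machine computation, of Marberg's classification of the finite complex reflection groups that have a generalized involution model. The character of such a model counts square roots in a coset of antiunitary maps. Testing this at one or two elements rules out each group that has no model. No character tables are needed, and neither is a description of the automorphisms of $G(r,p,n)$.
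\end{abstract}

\section{Introduction}

A family of linear characters of subgroups of a finite group $G$ is called a \emph{model} if the characters they induce add up to $\sum_{\psi\in\Irr(G)}\psi$. Bump and Ginzburg \cite{BG} singled out the following kind. Fix an automorphism $\tau$ of $G$ with $\tau^2=1$, and let $G$ act on $\{w\in G: w\,\tau(w)=1\}$ by $g: w\mapsto gw\,\tau(g)^{-1}$. A \emph{generalized involution model} is a model that consists of one linear character of one point stabilizer for each orbit of this action. When $\tau=1$ it is called an \emph{involution model}.

The basic example is the involution model of $S_n$ described by Inglis, Richardson, and Saxl \cite{IRS}. Baddeley \cite{Ba} and Vinroot \cite{V} decided which finite Coxeter groups have involution models, and Adin, Postnikov, and Roichman \cite{APR} extended the example of $S_n$ to $G(r,1,n)$. Building on this work, Marberg \cite{M1} proved the following.

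\begin{theorem*}
A finite complex reflection group has a generalized involution model if and only if each of its irreducible factors is one of the following:
\begin{enumerate}
\item[(i)] $G(r,p,n)$ with $\gcd(p,n)=1$.
\item[(ii)] $G(r,p,2)$ with $r/p$ odd.
\item[(iii)] $G_{23}$, the Coxeter group of type $H_3$.
\end{enumerate}
\end{theorem*}

The proof in \cite{M1} determines the automorphisms of $G(r,p,n)$. It also invokes Caselli's theorem on character degree sums \cite{C}, a theorem of Marin and Michel on class-preserving automorphisms \cite{MM}, results from Baddeley's thesis, the Coxeter classification, and the model of \cite{APR}. The non-real exceptional groups are settled by computer. Caselli and Marberg \cite{CM} later reformulated the result for $G(r,p,n)$, deducing the new form from the old. The classifications of related kinds of models for Coxeter groups in \cite{MZ,Z} also use computer calculations.

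The proof below uses none of these results. Its inputs are the twisted Frobenius--Schur theorem, the Shephard--Todd list with the standard descriptions of its members, and classical facts about Coxeter groups and regular elements. It remains a proof by cases, but every negative case comes from one lemma (Lemma~\ref{obstruction}), and the thirty-three excluded exceptional groups are covered by four short arguments.

Several ingredients have earlier sources. Lemma~\ref{criterion} is essentially in \cite{BG}. The model in Proposition~\ref{wreath}, and the plan of verifying it cycle by cycle against a count of square roots, come from \cite{APR}; for $r=1$ our description of its characters appears in \cite{M2}. Cyclic factors are split off $G(r,p,n)$ in \cite[\S3]{CM}, and models for dihedral groups and $H_3$ are given in \cite{V}. Lemma~\ref{obstruction}(c) extends to arbitrary elements the argument applied to a central element in \cite[Lemma 5.4]{M1}. The use of the diagonal subgroup and an $n$-cycle in Lemma~\ref{series} also follows \cite{M1}. The shortest-vector step in Lemma~\ref{lattice} is of the kind used by Kitaoka for scalar extensions of lattices \cite[Chapter 7]{K}.

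\section{Preliminaries}

\subsection{Complex Reflection Groups}

A finite complex reflection group is a finite group $G$ of unitary maps of a space $V$ that is generated by \emph{reflections}, meaning elements whose fixed space is a hyperplane. We write $Z$ for the group of scalars in $G$. Every such group is a direct product of irreducible ones, and each of these is some $G(r,p,n)$ or one of $G_4,\dots,G_{37}$ \cite{ST}.

Let $\mu_r=\langle\zeta\rangle$ be the group of $r$th roots of unity, let $\Omega=\{\eta e_i:\eta\in\mu_r,\ 1\le i\le n\}\subset\CC^n$, and let $\kappa$ be coordinatewise complex conjugation. Then $G(r,1,n)$ is the group of linear maps preserving $\Omega$, and $G(r,1,n)\kappa$ is the set of antilinear maps preserving $\Omega$. Define a homomorphism $\Delta:G(r,1,n)\to\ZZ/r$ by letting $\zeta^{\Delta(g)}$ be the product of the nonzero entries of $g$. For $p\mid r$, the group $G(r,p,n)$ is the kernel of $\Delta$ modulo $p$. It is irreducible on $\CC^n$ if $r>1$ and $(r,p,n)\ne(2,2,2)$.

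We need the following facts about the exceptional groups; see \cite{ST,LT}, and \cite{Atlas} for the automorphism groups. Here $\omega$ is a primitive cube root of unity, and $A_m$ denotes an alternating group except when it names a Coxeter type.
\begin{enumerate}
\item[(E1)] $G_4,\dots,G_{22}$ have rank two, and $G/Z$ is $A_4$, $S_4$, or $A_5$. The groups $G_{25}$ and $G_{26}$ map onto $G_4$, as one sees from the presentations in \cite{BMR}.
\item[(E2)] $G_{23},G_{28},G_{30},G_{35},G_{36},G_{37}$ are the Coxeter groups of types $H_3,F_4,H_4,E_6,E_7,E_8$, and $G_{23}\cong A_5\times\mu_2$. For the other exceptional groups the character of $V$ is not real.
\item[(E3)] $G_{24},G_{27},G_{33}$ have ranks $3,3,5$, and $G/Z$ is respectively $\PSL_2(7)$, $A_6$, and the even subgroup of $W(E_6)$. The first and last of these have automorphism groups $\PGL_2(7)$ and $W(E_6)$. An automorphism of $A_6$ that preserves every conjugacy class is inner.
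\item[(E4)] $G_{29},G_{31},G_{32},G_{34}$ have ranks $n=4,4,4,6$ and are defined over $\QQ(i),\QQ(i),\QQ(\omega),\QQ(\omega)$ respectively. In each case the prime $n+1$ divides $|G|$.
\end{enumerate}
We use the basic theory of finite Coxeter groups as in \cite{Bo}, together with the next result.

\begin{theorem}[Springer {\cite[\S4]{S}}]\label{springer}
Two elements of a finite complex reflection group are conjugate if they have eigenvectors, for the same eigenvalue, that lie on no reflecting hyperplane. In an irreducible finite Coxeter group, a Coxeter element generates its own centralizer.
\end{theorem}

\subsection{Generalized Involution Models and Square Roots}

Given $G$ and $\tau$, form $\widehat G=G\rtimes\langle\tau\rangle$, in which $\tau$ has order two even if it acts trivially. For $g\in G$ put
\[
Y=G\tau,\qquad X=\{x\in Y:x^2=1\},\qquad X(g)=\{x\in X:xg=gx\},\qquad R(g)=|\{y\in Y:y^2=g\}|.
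\]
The map $w\mapsto w\tau$ turns the action in the introduction into the conjugation action of $G$ on $X$. Choosing a linear character for each orbit therefore amounts to choosing linear characters $\lambda_x$ of $C_G(x)$, for all $x\in X$, with $\lambda_{hxh^{-1}}(hgh^{-1})=\lambda_x(g)$ for $h\in G$. The sum of the induced characters is then
\[
\chi_\lambda(g)=\sum_{x\in X(g)}\lambda_x(g).
\]

\begin{theorem}[Kawanaka, Matsuyama {\cite[Theorem 1.3]{KM}}]\label{km}
For $\psi\in\Irr(G)$, the number $\epsilon(\psi)=|G|^{-1}\sum_{y\in Y}\psi(y^2)$ lies in $\{-1,0,1\}$. It is nonzero if and only if $\psi\circ\tau=\overline\psi$. It equals $1$ if and only if $\psi$ is afforded by a matrix representation $\rho$ with $\rho(\tau(g))=\overline{\rho(g)}$ for all $g\in G$.
\end{theorem}

Note that $R=\sum_\psi\epsilon(\psi)\psi$. We say that $y$ \emph{inverts} $g$ if $ygy^{-1}=g^{-1}$.

\begin{lemma}\label{criterion}
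The characters $\lambda_x$ form a generalized involution model if and only if $\chi_\lambda=R$ and each element of $G$ is inverted by some element of $Y$. In this case $\epsilon(\psi)=1$ for all $\psi\in\Irr(G)$.
\end{lemma}

\begin{proof}
The inversion condition says that $\tau(g)$ is always conjugate to $g^{-1}$, so it holds exactly when no $\epsilon(\psi)$ vanishes. If $\chi_\lambda=\sum\psi$, then $\sum\psi(1)=|X|=R(1)=\sum\epsilon(\psi)\psi(1)$. Hence every $\epsilon(\psi)$ is $1$, and both conditions hold. Conversely, if $R=\chi_\lambda$ then $R$ is a character, so no $\epsilon(\psi)$ is negative. If none vanishes either, then $\chi_\lambda=\sum\psi$.
\end{proof}

\section{Constructions}

\subsection{A Model for $G(r,1,n)$}

Let $G=G(r,1,n)$ and $\tau=\kappa$. Suppose $x\in X$ stabilizes a coordinate line $\CC e$, where $e\in\Omega$, and write $xe=\eta e$. The unit vectors fixed by $x$ on this line are $\pm\sqrt\eta\,e$. Call the line \emph{free} for $x$ if neither of them is in $\Omega$, that is, if $\eta$ is not a square in $\mu_r$. Define the finite set
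\[
S(x)=\{\text{coordinate lines moved by }x\}\ \sqcup\ \{\text{unit vectors fixed by $x$ on its free lines}\}.
\]
For $g\in C_G(x)$, let $\lambda_x(g)$ be the sign of $g$ as a permutation of $S(x)$. These linear characters are visibly compatible with conjugation.

\begin{proposition}\label{wreath}
The characters $\lambda_x$ form a generalized involution model for $G(r,1,n)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{criterion}. Fix $g\in G$, and decompose $\CC^n$ into the spans $U$ of the cycles of $g$ on the coordinate lines. Each $U$ has a basis $e,ge,\dots,g^{m-1}e$ in $\Omega$, and $g^m$ acts on $U$ as a scalar $a\in\mu_r$. The antilinear map given on each $U$ by $g^ke\mapsto g^{-k}e$ lies in $Y$ and inverts $g$.

It remains to prove $\chi_\lambda(g)=R(g)$. An element of $X(g)$, or a square root of $g$, commutes with $g$ and induces a permutation of order at most two on the spaces $U$. For a fixed such permutation, the contribution to either side is a product over its orbits. So it is enough to compare the factors belonging to one orbit.

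Suppose the orbit is a pair $\{U,U'\}$. For each antilinear map $\phi:U\to U'$ that respects $\Omega$ and commutes with $g$, there is exactly one involution extending $\phi$ and exactly one square root of $g$ extending $\phi$. They act on $U'$ as $\phi^{-1}$ and $g\phi^{-1}$. The involution contributes the sign $+1$, since $g$ acts on the moved lines as two cycles of equal length. The two factors agree.

Suppose the orbit is a single space $U$. An antilinear bijection can commute with $g^m=a$ only if $a=\pm1$, so otherwise both factors vanish. If $a=\pm1$, the conjugation $\kappa_U$ in the basis above commutes with $g$. An antilinear map that respects $\Omega$ and commutes with $g$ is determined by the image of $e$. These maps are therefore
\[
\eta g^k\kappa_U\qquad(\eta\in\mu_r,\ 0\le k<m),\qquad\text{and}\qquad(\eta g^k\kappa_U)^2=g^{2k}.
\]
If $a=1$, then $g$ has order $m$ on $U$. The $r$ involutions with $k=0$ have sign $+1$, since the relevant part of $S(x)$ is empty or consists of two $m$-cycles. For odd $m$ there are no other involutions, and $g$ has $r$ square roots. For even $m$ the $r$ involutions with $k=m/2$ have sign $-1$, and $g$ has no square roots.

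If $a=-1$, then $r$ is even and $g$ has order $2m$ on $U$, so $g$ has no square roots and the involutions have $k=0$. The $r/2$ involutions with $\eta$ a square have sign $+1$. The other $r/2$ have sign $-1$, because $g$ permutes the vectors $\pm\sqrt\eta\,g^je$ in one $2m$-cycle. In every case the two factors agree.
\end{proof}

\subsection{Models for the Remaining Groups}

Outer tensor products of generalized involution models give a generalized involution model of the direct product. Also, the cyclic group $\mu_m=G(m,1,1)$ has one by Proposition~\ref{wreath}.

\begin{proposition}\label{coprime}
If $\gcd(p,n)=1$, then $G(r,p,n)$ has a generalized involution model.
\end{proposition}

\begin{proof}
Let $q$ be the largest divisor of $r$ coprime to $n$, so that $p\mid q$, and put $H=G(r,q,n)$. Since $q$ is coprime to both $n$ and $r/q$, the homomorphism $\Delta$ modulo $q$ maps the scalar group $\mu_q$ isomorphically onto $\ZZ/q$. Hence
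\[
G(r,1,n)=H\times\mu_q\qquad\text{and}\qquad G(r,p,n)=H\times\mu_{q/p},
\]
and it suffices to treat $H$.

The involutions in $G(r,1,n)\kappa$ are the products $\eta x$ with $\eta\in\mu_q$ and $x$ an involution in $H\kappa$. The centralizer of $\eta x$ is $C_H(x)\times M$, where $M=\mu_q\cap\{\pm1\}$. In the model of Proposition~\ref{wreath}, keep only the constituents that are trivial on $\mu_q$. The term for $\eta x$ then contributes $\Ind_{C_H(x)}^H\lambda_{\eta x}$ if $\lambda_{\eta x}$ is trivial on $M$, and nothing otherwise. This gives a model for $H$, and we must check that each $H$-orbit of involutions $x$ is used exactly once.

Conjugation by $\eta$ sends $x$ to $\eta^2x$. If $q$ is odd, then $M=1$ and one orbit of $G(r,1,n)$ lies over the orbit of $x$, as required. If $q$ is even, two orbits lie over it. They are represented by $x$ and $\eta x$, where $\eta$ generates $\mu_q$ and so is not a square in $\mu_r$. These two involutions stabilize the same coordinate lines, and the number of such lines is odd because $n$ is odd. Each of them is free for exactly one of $x$ and $\eta x$. Since $\lambda_x(-1)$ is $-1$ raised to the number of free lines of $x$, exactly one of $\lambda_x$ and $\lambda_{\eta x}$ is trivial on $M$.
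\end{proof}

\begin{proposition}\label{small}
The groups $G(r,p,2)$ with $r/p$ odd, and the group $G_{23}$, have generalized involution models.
\end{proposition}

\begin{proof}
If $r/p$ is odd then $G(r,p,2)=G(r,r,2)\times\mu_{r/p}$, so we consider the dihedral group $G(r,r,2)$. It is covered by Proposition~\ref{coprime} if $r$ is odd, and it is $\mu_2\times\mu_2$ if $r=2$. For even $r\ge4$ take $\tau=1$. There are two classes of reflections, with centralizers $\{\pm1,\pm s\}$ and $\{\pm1,\pm t\}$. Choose a linear character of the first that is trivial at $-1$, and one of the second that is not. By Mackey's formula, the sum of the two induced characters restricts to the regular character of the rotation subgroup. So it contains each irreducible character of degree two once, together with two of the four linear characters. Assign the other two linear characters to the classes $\{1\}$ and $\{-1\}$.

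For $G_{23}\cong A_5\times\mu_2$ it suffices to treat $A_5$, in which every element is conjugate to its inverse. Take $\tau=1$ and let $\lambda_1$ be trivial. For an involution $x$, let $\lambda_x$ be the character of the four-group $C_{A_5}(x)$ with kernel $\langle x\rangle$. At elements of orders $1,2,3,5$, both $\chi_\lambda$ and $R$ take the values $16,0,1,1$. Now apply Lemma~\ref{criterion}.
\end{proof}

\section{Classifying Generalized Involution Models}

\subsection{Observations and Reductions}

Call $G$ \emph{admissible} if $G\times H$ has a generalized involution model for some finite group $H$. We will show that the irreducible groups missing from the theorem are not admissible. A prime on a group denotes its commutator subgroup.

\begin{lemma}\label{obstruction}
An admissible group $G$ has an automorphism $\tau$ with $\tau^2=1$ and the following properties.
\begin{enumerate}
\item[(a)] $R=\sum_{\psi\in\Irr(G)}\psi$, and each element of $G$ is inverted by an element of $Y$. In particular, every normal subgroup of $G$ is normal in $\widehat G$.
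\item[(b)] Each irreducible unitary representation of $G$ extends to $\widehat G$, with $Y$ acting by antiunitary maps.
\item[(c)] If $g\in C_G(x)'$ for every $x\in X(g)$, then $R(g)=|X(g)|$.
\item[(d)] For each $y\in Y$, some element of $X$ commutes with $y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be a generalized involution model for $G\times H$. By Lemma~\ref{criterion}, its automorphism sends each element to a conjugate of its inverse, and so preserves $G$ and $H$. Let $\tau$ be its restriction to $G$. Each $\psi\in\Irr(G)$ has the same indicator as its inflation to $G\times H$, namely $1$. This gives (a). By Theorem~\ref{km}, we can extend an irreducible representation by letting $\tau$ act as complex conjugation in a suitable basis. This map is antiunitary because the invariant Hermitian form is unique up to a positive factor. This gives (b).

Let $X_H\neq\varnothing$ be the analogue of $X$ for $H$. The involutions for $G\times H$ that commute with $(g,1)$ are the pairs in $X(g)\times X_H$. The centralizer of a pair $(x,x_H)$ contains $C_G(x)$, so under the hypothesis of (c) all the corresponding linear characters are trivial at $(g,1)$. Evaluating the identity of Lemma~\ref{criterion} at $(g,1)$ gives $|X(g)|\,|X_H|=R(g)\,|X_H|$, which is (c). Finally, if $X(y^2)$ were empty then (c) would give $R(y^2)=0$, which is absurd.
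\end{proof}

From now on, (a)--(d) refer to this lemma. In each proof we suppose that $G$ is admissible, fix such a $\tau$, and use (b) to let $\widehat G$ act on $V$. Note that an antiunitary map of a line is an involution with a nonzero fixed vector.

\begin{lemma}\label{outer}
Let $G$ be an admissible irreducible reflection group of rank at least three for which the character of $V$ is not real. Then the elements of $Y$ induce outer automorphisms of $G/Z$.
\end{lemma}

\begin{proof}
Otherwise some $y\in Y$ centralizes $G/Z$. For a reflection $s$, the scalar $s^{-1}\cdot ysy^{-1}$ is a product of two reflections, so it fixes a nonzero vector and equals $1$. Thus the antilinear bijection $y$ commutes with $G$, which makes the character of $V$ real.
\end{proof}

\subsection{The Infinite Series}

\begin{lemma}\label{series}
Suppose $d=\gcd(p,n)>1$, and suppose that $r/p$ is even if $n=2$. Then $G=G(r,p,n)$ is not admissible.
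\end{lemma}

\begin{proof}
We first identify $Y$. The diagonal subgroup of $G$ is normal in $\widehat G$ by (a). It acts on the coordinate lines by distinct characters, since $r\geq2$, and $r\ge4$ when $n=2$. So $Y$ permutes these lines. As $G$ contains the permutation matrices, $Y$ contains an element $D\kappa$ with $D$ diagonal. Conjugating transpositions by $D\kappa$ shows that the ratios of the entries of $D$ lie in $\mu_r$. Multiplying all basis vectors by a unit scalar $\eta$ leaves the matrices of $G$ unchanged and replaces $\kappa$ by $\eta^2\kappa$. So we may assume $D\in G(r,1,n)$, and then for some integer $a$,
\[
Y=\{w\kappa: w\in G(r,1,n),\ \Delta(w)\equiv a \pmod p\}.
\]
Let $c$ be the permutation matrix of an $n$-cycle, and let $t=\diag(\zeta,1,\dots,1)$. If $w\in G(r,1,n)$ and $w\kappa$ inverts $c$, then $w$ is a scalar in $\mu_r$ times a permutation matrix, so $\Delta(w)\equiv0\pmod d$. The elements of $G(r,1,n)\kappa$ that invert $tct^{-1}\in G$ are the maps $t(w\kappa)t^{-1}=twt\kappa$ for the same $w$, and $\Delta(twt)\equiv2\pmod d$. By (a), we get both $a\equiv0$ and $a\equiv2\pmod d$. Hence $d=2$. Moreover $a\in n\ZZ+p\ZZ$, so $Y$ contains a scalar multiple of $\kappa$. After rescaling once more, $Y=G\kappa$.

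Now $n$, $p$, and $r$ are even. If $x=\diag(\alpha,\dots,\alpha,\beta)\kappa$ lies in $X$, then $\alpha^{n-1}\beta$ is a square in $\mu_r$, so $\beta/\alpha=\gamma^2$ for some $\gamma\in\mu_r$. The matrix $h=\diag(1,\dots,1,\gamma)$ normalizes $G$, and $x=\alpha h\kappa h^{-1}$. Therefore
\begin{equation}\label{conj}
C_G(x)=h\,C_G(\kappa)\,h^{-1}.
\end{equation}

Suppose $n\ge4$. Let $u$ be the permutation matrix of the cycle $(1\ 2\ \cdots\ n-1)$, and put $g=-u\in G$. An element $y\in Y$ commuting with $g$ stabilizes $\CC e_n$, so $y^2e_n=e_n\ne ge_n$. Thus $R(g)=0$. On the other hand, $\kappa\in X(g)$. The permutation underlying any $x\in X(g)$ has order at most two and commutes with $u$. It is therefore trivial, since the centralizer of $u$ in $S_n$ has odd order. So $x$ has the form just considered. The group $C_G(\kappa)$ contains $W(D_n)$, whose commutator subgroup consists of its elements of determinant $1$ and so contains $g$. As $h$ commutes with $g$, equation \eqref{conj} gives $g\in C_G(x)'$. This contradicts (c).

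Suppose $n=2$, so that $r/p$ is even and $4\mid r$. Let $s$ swap the two coordinates, and let $x=w\kappa\in X$. If $w$ is diagonal, then $-1\in C_G(x)'$ by \eqref{conj}, because $C_G(\kappa)$ contains $s$ and $\diag(1,-1)$. Otherwise $w$ is a scalar multiple of $s$, and $C_G(x)$ contains $s$ and $\diag(i,-i)$, whose commutator is again $-1$. Now (c) gives $R(-1)=|X|=R(1)$. By (a), $-1$ then acts trivially in every irreducible representation, which is false.
\end{proof}

\subsection{The Exceptional Groups}

\begin{lemma}\label{ranktwo}
A finite group $G$ is not admissible if it has an irreducible representation of degree two with projective image $A_4$, $S_4$, or $A_5$.
\end{lemma}

\begin{proof}
Let $V$ be this representation. The action of $\widehat G$ on the sphere of lines in $V$ gives a homomorphism $\pi:\widehat G\to\mathrm O(3)$. It sends $G$ to rotations and $Y$ to isometries that reverse orientation. So $\pi(G)$ and its coset $B=-\pi(Y)$ together form a finite group of rotations.

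We claim that if $B$ contains a rotation $-\pi(y)$ of order greater than two, then it contains the half-turn about the same axis. The map $y^2$ is not scalar, and it has determinant $1$ because $y$ is antiunitary. So its eigenvalues are $\alpha\ne\overline\alpha$, and its eigenlines are the two poles of the axis. By (d), some $x\in X$ commutes with $y^2$. Being antilinear, $x$ swaps the poles. Since $x$ fixes a nonzero vector, $\pi(x)$ is a reflection, and it must be the reflection in the equator. Thus $-\pi(x)$ is the required half-turn.

If $B=\pi(G)$, apply the claim to a rotation of order $3$. It produces an element of order $6$ in $A_4$, $S_4$, or $A_5$, which is impossible. Otherwise $\pi(G)$ has index two in a finite rotation group, which forces $\pi(G)\cong A_4$ and $\pi(G)\cup B\cong S_4$. Then $B$ contains a quarter-turn but not its square, contrary to the claim.
\end{proof}

\begin{lemma}\label{coxeter}
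A Coxeter group $W$ of type $F_4$, $H_4$, $E_6$, $E_7$, or $E_8$ is not admissible.
\end{lemma}

\begin{proof}
Let $w_0$ be the longest element, and let $\kappa$ be the conjugation of $V$ that fixes the real reflection representation $V_\RR$. By Schur's lemma, every $W$-stable real form of $V$ is a scalar multiple of $V_\RR$. So each element of $Y$ is a scalar multiple of $m\kappa$ for some real orthogonal map $m$ normalizing $W$. Multiplying by an element of $W$, we may assume that $m$ preserves the fundamental chamber, and so induces a symmetry of the Coxeter diagram. The nontrivial symmetry of $F_4$ swaps the two classes of reflections, which (a) forbids. Thus $m=1$, or $m=-w_0$ in type $E_6$. In either case $Y$ contains a scalar multiple of $\kappa$, which is an involution centralizing $W$. We may therefore identify $X$ with $\{x\in W:x^2=1\}$, and $R$ with the number of square roots in $W$.

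Leave $E_7$ aside for the moment. We claim that some Coxeter element $c$ lies in $C_W(w_0)'$. If $s,t$ are involutions and $st$ has odd order, then $st\in\langle s,t\rangle'$. In types $F_4$, $H_4$, and $E_8$, the element $w_0$ is central and the diagram has a perfect matching by edges with odd labels, so we take $c$ to be the product of the matched pairs. In type $E_6$, with the numbering of \cite{Bo}, the involutions $s_2$, $s_4$, $s_1s_6$, $s_3s_5$ commute with $w_0$. We take $c$ to be the product of the elements $s_2\cdot s_4$ and $s_1s_6\cdot s_3s_5$, both of order $3$. This proves the claim.

By Theorem~\ref{springer}, $C_W(c)=\langle c\rangle$, a cyclic group of order $12$ or $30$. Hence $X(c)=\{1,w_0\}$, while $R(c)=0$. This contradicts (c).

In type $E_7$, take $c$ and $w_0$ from the parabolic subgroup $W(E_6)$. The fixed space of $c$ is a line with stabilizer $\{\pm1\}\times W(E_6)$, so $C_W(c)=\{\pm1\}\times\langle c\rangle$. Then $X(c)=\{\pm1,\pm w_0\}$ and $R(c)=0$, which again contradicts (c).
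\end{proof}

\begin{lemma}\label{odd}
The groups $G_{24}$, $G_{27}$, and $G_{33}$ are not admissible.
\end{lemma}

\begin{proof}
Every element of $A_6$ is conjugate to its inverse. So for $G_{27}$, property (a) shows that $Y$ preserves each conjugacy class of $G/Z$. By (E3), this contradicts Lemma~\ref{outer}.

In the other two cases, Lemma~\ref{outer} shows that $Y$ maps onto the set of outer automorphisms of $G/Z$. By (d), the square of any outer automorphism must commute with an outer automorphism of order two.

For $G_{24}$, take $y\in\PGL_2(7)$ of order $8$. It lies outside $\PSL_2(7)$. The centralizer of $y^2$ is the torus $\langle y\rangle$, whose only involution $y^4$ lies in $\PSL_2(7)$. This is a contradiction.

For $G_{33}$, take a Coxeter element $y$ of the parabolic subgroup $W(D_5)\subset W(E_6)$. It has odd length, and $g=y^2$ has eigenvalues $i,i,-i,-i,1,1$. Suppose $g$ commutes with an involution $x$ of odd length. The $(-1)$-eigenspace of an involution is spanned by a parabolic root subsystem whose Weyl group contains $-1$ \cite{R}. For $x$ this subsystem has odd rank, so its type is $A_1$ or $A_1^3$. The element $g$ has order $4$ and permutes these one or three pairs of roots, so it stabilizes a pair. As $-1$ is not an eigenvalue, $g$ fixes a root. But the stabilizer of a root is $S_6$, acting by its permutation representation, and no permutation of six letters has the eigenvalue $i$ twice.
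\end{proof}

\begin{lemma}\label{lattice}
The groups $G_{29}$, $G_{31}$, $G_{32}$, and $G_{34}$ are not admissible.
\end{lemma}

\begin{proof}
By (E4), $G$ preserves a $K$-form $V_K$ of $V$, where $K=\QQ(\xi)$ and $\xi$ is $i$ or $\omega$. Also, $G$ has an element $u$ of prime order $\ell=n+1$. Put $\cO=\ZZ[\xi]$ and $\theta=1-\xi$, so that $\cO/\theta\cO$ is the field with $2$ or $3$ elements. Since $2$ is a primitive root modulo $5$, and $3$ is a primitive root modulo $5$ and $7$, the cyclotomic polynomial $\Phi_\ell$ is irreducible modulo $\theta$. It is therefore irreducible over $K$, and it is the characteristic polynomial of $u$.

\emph{Step 1: some $x\in X$ commutes with $u$.} Since $u$ is irreducible on $V_K$, none of its eigenvectors lies on a hyperplane defined over $K$. By Theorem~\ref{springer}, $u$ is conjugate in $G$ to $u^{-1}$. Then by (a), some $y\in Y$ commutes with $u$. Passing to an odd power, we may assume that the order of $y$ is a power of $2$. Now $y^2$ lies in the centralizer of $u$ in $\mathrm{End}(V_K)$, which is the field $K[u]\cong K(e^{2\pi i/\ell})$. The roots of unity of $2$-power order in this field lie in $K$, so $y^2$ is scalar. By (d), some $x\in X$ commutes with $(yu)^2=y^2u^2$, and hence with $u$.

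\emph{Step 2: $G$ preserves an $\cO$-lattice spanned by vectors fixed by $x$.} By (a), some element of $Y$ inverts a given reflection $s$. It stabilizes the line $(s-1)V$ and so fixes a nonzero vector $v$ on it. Thus the orbit $Gv$ is $\widehat G$-stable. After rescaling $V_K$ we may assume $v\in V_K$, and then the $\cO$-span $\Lambda$ of $Gv$ is a $\widehat G$-stable lattice in $V_K$. Let $\Lambda_0$ be the set of vectors in $\Lambda$ fixed by $x$, and put $L=\cO\Lambda_0$. This is $u$-stable. It contains $\theta^2\Lambda$, since $\xi-\overline\xi$ divides $\theta^2$ and
\[
(\xi-\overline\xi)a=\bigl(\xi a+x(\xi a)\bigr)-\overline\xi\,(a+xa)\qquad\text{for }a\in\Lambda.
\]
Let $k$ be maximal with $L\subset\theta^k\Lambda$. As $u$ is irreducible on $\theta^k\Lambda/\theta^{k+1}\Lambda$, we have $\theta^k\Lambda=L+\theta^{k+1}\Lambda$. Iterating gives $\theta^k\Lambda=L+\theta^{k+2}\Lambda=L$. So $L$ is $G$-stable.

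\emph{Step 3: $x$ centralizes $G/Z$.} The vectors of $L$ have the form $a+\xi b$ with $a,b\in\Lambda_0$. The Hermitian form is real on $\Lambda_0$ because $x$ is antiunitary, so
\[
|a+ib|^2=|a|^2+|b|^2\qquad\text{and}\qquad|a+\omega b|^2=\tfrac12\bigl(|a|^2+|b|^2+|a-b|^2\bigr).
\]
For a shortest nonzero vector of $L$, one of the terms on the right must vanish, so the vector is a scalar multiple of an element of $\Lambda_0$. Thus $x$ stabilizes every line through a shortest vector. Since $G$ permutes these lines, the linear map $g^{-1}xgx$ also stabilizes each of them, for any $g\in G$. If $a$ is a shortest vector, then so are $a,ua,\dots,u^na$. The first $n$ of these form a basis of $V$, and the last is minus their sum. A linear map having all of them as eigenvectors is scalar. So $x$ centralizes $G/Z$, which contradicts Lemma~\ref{outer}.
\end{proof}

\subsection{Proof of the Classification}

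\begin{proof}[Proof of the theorem]
The groups in (i)--(iii) have generalized involution models by Propositions~\ref{coprime} and~\ref{small}, and hence so do their direct products. Conversely, if a finite complex reflection group has a generalized involution model, then each of its irreducible factors is admissible. Lemma~\ref{series} excludes every $G(r,p,n)$ not listed in (i) or (ii). The exceptional groups other than $G_{23}$ are excluded as follows:
\[
\begin{array}{ll}
G_4,\dots,G_{22},\ G_{25},\ G_{26}&\text{by (E1) and Lemma~\ref{ranktwo}},\\
G_{28},\ G_{30},\ G_{35},\ G_{36},\ G_{37}&\text{by (E2) and Lemma~\ref{coxeter}},\\
G_{24},\ G_{27},\ G_{33}&\text{by Lemma~\ref{odd}},\\
G_{29},\ G_{31},\ G_{32},\ G_{34}&\text{by Lemma~\ref{lattice}}.
\end{array}
\]
This exhausts the Shephard--Todd list.
\end{proof}

\begin{remark}
The reduction to irreducible factors in \cite[Lemma 5.3]{M1} regards a generalized involution model of a direct product as a product of models of the factors. Such a decomposition need not exist: for $\mu_2\times\mu_2$, all $24$ ways of matching the four elements with the four linear characters are involution models, and only $4$ are products. Working with admissible groups avoids this point. It also shows slightly more, namely that a finite group has no generalized involution model if any excluded group is a direct factor of it.
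\end{remark}

\begin{thebibliography}{99}

\bibitem{APR} R. M. Adin, A. Postnikov, and Y. Roichman, A Gelfand model for wreath products, \emph{Israel J. Math.} 179 (2010), 381--402.

\bibitem{Ba} R. W. Baddeley, \emph{Some multiplicity-free characters of finite groups}, Ph.D. thesis, Cambridge, 1991.

\bibitem{Bo} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 4--6}, Springer, 2002.

\bibitem{BMR} M. Brou\'e, G. Malle, and R. Rouquier, Complex reflection groups, braid groups, Hecke algebras, \emph{J. Reine Angew. Math.} 500 (1998), 127--190.

\bibitem{BG} D. Bump and D. Ginzburg, Generalized Frobenius--Schur numbers, \emph{J. Algebra} 278 (2004), 294--313.

\bibitem{C} F. Caselli, Involutory reflection groups and their models, \emph{J. Algebra} 324 (2010), 370--393.

\bibitem{CM} F. Caselli and E. Marberg, Isomorphisms, automorphisms, and generalized involution models of projective reflection groups, arXiv:1208.6336.

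\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{IRS} N. F. J. Inglis, R. W. Richardson, and J. Saxl, An explicit model for the complex representations of $S_n$, \emph{Arch. Math.} 54 (1990), 258--259.

\bibitem{KM} N. Kawanaka and H. Matsuyama, A twisted version of the Frobenius--Schur indicator and multiplicity-free permutation representations, \emph{Hokkaido Math. J.} 19 (1990), 495--508.

\bibitem{K} Y. Kitaoka, \emph{Arithmetic of Quadratic Forms}, Cambridge University Press, 1993.

\bibitem{LT} G. I. Lehrer and D. E. Taylor, \emph{Unitary Reflection Groups}, Cambridge University Press, 2009.

\bibitem{M1} E. Marberg, Automorphisms and generalized involution models of finite complex reflection groups, arXiv:1007.4886.

\bibitem{M2} E. Marberg, Generalized involution models for wreath products, arXiv:1007.5078.

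\bibitem{MZ} E. Marberg and Y. Zhang, Perfect models for finite Coxeter groups, arXiv:2201.00748.

\bibitem{MM} I. Marin and J. Michel, Automorphisms of complex reflection groups, \emph{Represent. Theory} 14 (2010), 747--788.

\bibitem{R} R. W. Richardson, Conjugacy classes of involutions in Coxeter groups, \emph{Bull. Austral. Math. Soc.} 26 (1982), 1--15.

\bibitem{ST} G. C. Shephard and J. A. Todd, Finite unitary reflection groups, \emph{Canad. J. Math.} 6 (1954), 274--304.

\bibitem{S} T. A. Springer, Regular elements of finite reflection groups, \emph{Invent. Math.} 25 (1974), 159--198.

\bibitem{V} C. R. Vinroot, Involution models of finite Coxeter groups, \emph{J. Group Theory} 11 (2008), 333--340.

\bibitem{Z} Y. Zhang, Quasiparabolic Gelfand models for finite irreducible Coxeter groups and their canonical Hecke structures, arXiv:2609.15235.

\end{thebibliography}

\end{document}
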